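\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Meas}{\mathbf{M}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tH}{\tilde H}
\newcommand{\tI}{\tilde I}
\newcommand{\tM}{\tilde M_k}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

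\begin{document}

\title[Propagation of chaos for viscous vortices]
{A short proof of propagation of chaos\\ for the 2D viscous vortex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fournier, Hauray and Mischler proved that a system of $N$ Brownian point vortices, with
circulations of either sign and any positive viscosity, propagates chaos towards the 2D
Navier-Stokes equation, on path space and in the entropic sense. The only regularity they ask of
the initial data is a bound on the entropy and on a moment of positive order. We give a short proof
of this theorem under the same hypotheses, including existence and uniqueness for the limit equations.

We keep their bound on the Fisher information and change the way it is used. The bound passes to
the limit by conditioning one vortex on the empirical measure of the others. It then puts the
vorticity in $L^4_tL^{4/3}_x$, where uniqueness follows from Duhamel's formula. It also makes
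the velocity log-Lipschitz, so that the limit stochastic equation is solved path by path.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the theorem of Fournier, Hauray and Mischler \cite{FHM} on the
mean-field limit of Brownian point vortices in the plane.

\head{The particle system.}
Fix $\sigma>0$. The $i$-th of $N$ vortices has a position $\XX^N_i(t)\in\R^2$ and a circulation
$\MM^N_i/N\in\R$, which is random but constant in time. Given independent planar Brownian motions
$\BB_i$, independent of the initial data, the positions solve
\begin{equation}\label{ps}
\XX^N_i(t)=\XX^N_i(0)+\frac1N\sum_{j\ne i}\MM^N_j\int_0^tK\big(\XX^N_i(s)-\XX^N_j(s)\big)\,ds
+\sigma\BB_i(t).
\end{equation}
Here $K(x)=x^\perp/|x|^2=\nabla^\perp\log|x|$ is the Biot-Savart kernel.

\head{The vorticity equation.}
With $\nu=\sigma^2/2$, the macroscopic model is the Navier-Stokes equation for the vorticity,
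\begin{equation}\label{ns}
\partial_tw+\dv\big(w\,K*w\big)=\nu\Delta w .
\end{equation}
The initial vorticity may change sign, and is only assumed to satisfy
\begin{equation}\label{cw}
\int_{\R^2}|w_0|\,\big(1+|x|^k+|\log|w_0||\big)\,dx<\infty\qquad\text{for some }k>0 .
\end{equation}

\head{Main result.}
The theorem of \cite{FHM} says that the vortices become independent as $N\to\infty$, each one
following the nonlinear stochastic differential equation
\begin{equation}\label{sde}
\XX(t)=\XX(0)+\int_0^tK*w_s(\XX(s))\,ds+\sigma\BB(t),\qquad w_s=\E\big[\MM\,\delta_{\XX(s)}\big].
\end{equation}
In particular the empirical vorticity $\WW^N_t=N^{-1}\sum_i\MM^N_i\delta_{\XX^N_i(t)}$ converges
to the solution of \eqref{ns}. If the entropy converges at time $0$, then it converges at all
times, and the marginals converge strongly. These are Theorems~2.12 and~2.13 of \cite{FHM},
restated below as Theorems~\ref{th:main} and~\ref{th:ent}. We prove both in full, together with
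the existence and uniqueness statements which define the limit.

\head{An overview of the proof.}
The frame is that of \cite{FHM}, which follows Sznitman's scheme of tightness, consistency and
uniqueness \cite{S1}. From \cite{FHM} we also take the basic idea: entropy dissipation bounds the
time integral of the Fisher information uniformly in $N$, and this controls close encounters.
Most of the work in \cite{FHM} goes into three further steps, and we replace each by a direct argument.

\smallskip
(1) {\it Fisher information of the limit points.} In \cite{FHM} it is bounded by means of the de
Finetti representation and the affinity of the level-3 Fisher information, adapted from \cite{HM}.
We observe instead that the Fisher information per particle is that of one vortex given all the
others. It decreases if we remember of the others only their empirical measure. In the limit, the
law of one vortex given the empirical measure is that measure itself. So the bound is ordinary
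lower semicontinuity (Proposition~\ref{pr:fisher}).

\smallskip
(2) {\it Uniqueness for \eqref{ns}.} In \cite{FHM}, the commutator lemma of DiPerna and Lions
\cite{DL}, renormalization and maximal parabolic regularity bring the solution into the class of
the uniqueness theorem of Ben-Artzi and Brezis \cite{BA,Br}. We need none of these results. The
Fisher bound already gives $w\in L^4_tL^{4/3}_x$, and the bilinear term of Duhamel's formula is
bounded on this space (Lemma~\ref{le:uniq}).

\smallskip
(3) {\it Uniqueness for \eqref{sde}.} In \cite{FHM} this uses the maximal function method of
Crippa and De Lellis \cite{CDL}, and strong existence comes from the Yamada-Watanabe theorem. We
show that finite Fisher information makes $K*w$ log-Lipschitz, with a constant linear in the
information (Lemma~\ref{le:plane}). That constant is integrable in time, so Osgood's argument
applies to each Brownian path.

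\smallskip
There are smaller savings. One entropy identity, for drifts in $L^2_tL^\infty_x$, serves for both
the particles and the limit. Keeping the noises in the empirical measure removes the martingale
problem. Strong convergence follows from Pinsker's inequality.

Apart from textbook material, we quote one result, which is also quoted in \cite{FHM}: Osada's
theorem that the vortices do not collide for fixed $N$. No result of \cite{FHM} or \cite{HM} is used.

\head{Already known results.}
Osada \cite{O2} proved propagation of chaos for bounded initial vorticity and large viscosity.
After \cite{FHM}, Jabin and Wang \cite{JW} obtained rates on the torus by a relative entropy
method. See \cite{GLM} for uniformity in time, \cite{SW} for sharp local rates at large viscosity,
and \cite{FW} for the plane with general circulations. These results give rates, which we do not.
They concern time marginals and need much more regular data than \eqref{cw}, so they do not
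contain the theorem proved here.

The closest work to (1) is that of Wang, Zhao and Zhu \cite{WZZ}. They already avoid de Finetti's
theorem by disintegrating the joint law, in order to treat non-exchangeable systems. They build
auxiliary random measures with Sobolev bounds and obtain the convergence of weighted empirical
measures, referring to \cite{FHM,BA,Br} for the uniqueness of the vorticity. Other proofs of the
affinity of the Fisher information are due to Kiessling \cite{Ki}, through the mean entropy and
the heat flow, and to Rougerie \cite{Ro}, through the quantum de Finetti theorem. The dual formula
for the Fisher information is classical and is used in \cite{HM,FHM}; the point here is to let its
test field depend on the empirical measure. Li and Liu \cite{LiLiu} recently used a similar
quadratic duality to pass an energy dissipation to the limit for Coulomb particles.

The argument in (2) is the space-time estimate of Fabes, Jones and Rivi\`ere \cite{FJR}, written
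for the vorticity with the customary exponent $4/3$. See \cite{BRZ} for uniqueness for \eqref{ns}
and \eqref{sde} in other classes. The estimate in (3) rests on Leray's planar Hardy inequality
\cite{Le}, and the use of Osgood's criterion for Navier-Stokes trajectories is due to Chemin and
Lerner \cite{CL}. Treating the noise as part of the state of a particle goes back to Tanaka
\cite{Ta}. As in \cite{FHM}, convergence of the entropy is obtained by an argument of Mischler and
Mouhot \cite{MM}. The passage from relative entropy to total variation is Csisz\'ar's \cite{Cs}.

\section{Statement of the main results}

\subsection{Notation}
We fix $k\in(0,1]$, which is no restriction in \eqref{cw}, and $A>0$. We set
$E=[-A,A]\times\R^2$, $\cC=C([0,\infty),\R^2)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The spaces
$\PP(\cdot)$ of probability measures and $\Meas(\R^2)$ of finite signed measures carry the weak
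topology, and spaces of paths carry that of locally uniform convergence. We write
$\mu(\varphi)=\int\varphi\,d\mu$, we identify a measure with its density when it has one, and
$\|\cdot\|_p$ is the $L^p$ norm. The vorticity of $g\in\PP(E)$ is $w[g](dx)=\int m\,g(dm,dx)$.

For $f\in\PP(\R^d)$, the entropy and the Fisher information are
\[
H(f)=\int f\log f,\qquad I(f)=\int_{\{f>0\}}\frac{|\nabla f|^2}{f}.
\]
We use $H$ only when $f$ has a finite moment of order $k$. By convention $H(f)=\infty$ if $f$ has
no density, and $I(f)=\infty$ if $f\notin W^{1,1}$. Let $X$ be a random vector, $Y$ a random
element of a Polish space, and $f^y$ the law of $X$ given $Y=y$. We put
\[
H(X|Y)=\E\,H(f^Y),\qquad I(X|Y)=\E\,I(f^Y).
\]
If $G\in\PP(E^N)$ is the law of $(\MM_i,\XX_i)_{i\le N}$, then $G_j$ is the law of the first $j$
pairs. With $\MM=(\MM_i)_{i\le N}$ and $\XX=(\XX_i)_{i\le N}$, the partial functionals of
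\cite{FHM} are
\[
\tM(G)=\frac1N\sum_{i=1}^N\E\langle\XX_i\rangle^k,\qquad
\tH(G)=\frac1NH(\XX|\MM),\qquad \tI(G)=\frac1NI(\XX|\MM).
\]

\subsection{Notions of chaos}
Exchangeable vectors $(Y^N_1,\dots,Y^N_N)$ with entries in a Polish space are {\it $f$-chaotic} if
$N^{-1}\sum_i\delta_{Y^N_i}\to f$ in probability. Equivalently, for each $j$, the law of
$(Y^N_1,\dots,Y^N_j)$ tends to $f^{\otimes j}$, see \cite[Proposition~2.2]{S2}. We use the same
word for their laws. Symmetric laws $G^N\in\PP(E^N)$ are {\it entropically $g$-chaotic} if
$G^N_1\to g$ and $\tH(G^N)\to\tH(g)$.

\subsection{The Navier-Stokes equation}

\begin{defi}
A weak solution of \eqref{ns} is a path $w\in C([0,\infty),\Meas(\R^2))$ such that, for all $t>0$
and $\varphi\in C^2_b(\R^2)$, we have $\int_0^t|w_s|(|K|*|w_s|)\,ds<\infty$ and
\begin{equation}\label{weak}
w_t(\varphi)=w_0(\varphi)+\int_0^tw_s\big((K*w_s)\cdot\nabla\varphi+\nu\Delta\varphi\big)\,ds .
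\end{equation}
\end{defi}

\begin{thm}\label{th:ns}
If $w_0$ satisfies \eqref{cw}, then \eqref{ns} has exactly one weak solution starting from $w_0$
such that
\begin{equation}\label{grad}
\nabla w\in L^{2q/(3q-2)}(0,T;L^q(\R^2))\qquad\text{for all }q\in[1,2),\ T>0 .
\end{equation}
\end{thm}

Theorem~2.5 of \cite{FHM} also records continuity and renormalization properties of this solution.
They are tools of the original proof and are not part of the chaos theorems. We neither use nor
reprove them.

\subsection{Stochastic paths associated to the Navier-Stokes equation}
Consider an initial law
\begin{equation}\label{cg}
g_0\in\PP(E),\qquad \tM(g_0)<\infty,\qquad \tH(g_0)<\infty .
\end{equation}
Then $w[g_0]$ satisfies \eqref{cw}. Indeed $|w[g_0]|\le A\kappa$, where $\kappa$ is the law of the
position, and $H(\kappa)\le\tH(g_0)$ by convexity. Conversely, if $w_0\ne0$ satisfies \eqref{cw}
and $A=\|w_0\|_1$, then $g_0=A^{-1}(\delta_A\otimes w_0^++\delta_{-A}\otimes w_0^-)$ satisfies
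\eqref{cg} and $w[g_0]=w_0$.

\begin{defi}\label{de:sde}
On a filtered probability space, let $\BB$ be a planar Brownian motion, $\MM$ a variable measurable
at time $0$, and $\XX$ a continuous adapted process. Let $g_t$ be the law of $(\MM,\XX(t))$. We call
$(\MM,\XX,\BB)$ a solution of \eqref{sde} starting from $g_0$ if
\begin{equation}\label{fi}
\int_0^T\tI(g_t)\,dt<\infty\qquad\text{for all }T>0
\end{equation}
and if a.s.\ \eqref{sde} holds for all $t\ge0$, with $w_s=w[g_s]$.
\end{defi}

By Corollary~\ref{co:vel} below, \eqref{fi} makes the integrals in \eqref{sde} absolutely convergent.

\begin{thm}\label{th:sde}
Under \eqref{cg}, equation \eqref{sde} has a strong solution starting from $g_0$, and solutions are
unique pathwise and in law. The vorticity $w_t=w[g_t]$ is the solution of Theorem~\ref{th:ns}, and
\begin{equation}\label{entlim}
\tH(g_t)+\nu\int_0^t\tI(g_s)\,ds=\tH(g_0)\qquad\text{for all }t\ge0 .
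\end{equation}
\end{thm}

\subsection{The stochastic particle system}

\begin{thm}[Osada \cite{O1}]\label{th:osada}
If the initial positions are a.s.\ distinct, then \eqref{ps} has a unique strong solution, and
a.s.\ $\XX^N_i(t)\ne\XX^N_j(t)$ for all $t\ge0$ and $i\ne j$.
\end{thm}

\subsection{The result of propagation of chaos}
Let $G^N_t$ be the law of $(\MM^N_i,\XX^N_i(t))_{i\le N}$. The hypothesis of \cite{FHM} is that,
for some $g_0\in\PP(E)$ with circulation marginal $r_0$,
\begin{equation}\label{hyp}
\left\{\begin{array}{l}
G^N_0\in\PP(E^N)\text{ is symmetric and $g_0$-chaotic},\\[2pt]
\sup_N\tM(G^N_0)<\infty\quad\text{and}\quad\sup_N\tH(G^N_0)<\infty,\\[2pt]
\MM^N_1,\dots,\MM^N_N\text{ are independent with law }r_0 .
\end{array}\right.
\end{equation}
This holds for $G^N_0=g_0^{\otimes N}$ under \eqref{cg}. Conversely, \eqref{hyp} implies \eqref{cg}
by Proposition~\ref{pr:entropy}. It also implies that the initial positions have a joint density,
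so that Theorem~\ref{th:osada} applies.

\begin{thm}\label{th:main}
Assume \eqref{hyp}. Let $(\MM,\XX,\BB)$ be the solution of Theorem~\ref{th:sde}, and let $g$ be the
law of $(\MM,\XX)$ on $[-A,A]\times\cC$. Then $(\MM^N_i,\XX^N_i)_{i\le N}$ is $g$-chaotic.
Moreover $\WW^N$ converges in probability, in $C([0,\infty),\Meas(\R^2))$, to the solution $w$ of
Theorem~\ref{th:ns} with $w_0=w[g_0]$.
\end{thm}

\begin{thm}\label{th:ent}
Assume \eqref{hyp} and $\tH(G^N_0)\to\tH(g_0)$. Let $t\ge0$.

(i) The laws $G^N_t$ are entropically $g_t$-chaotic.

(ii) For each $j\ge1$, the $j$-particle vorticity
\[
w^N_{j,t}=\E\big[\MM^N_1\cdots\MM^N_j\,\delta_{(\XX^N_1(t),\dots,\XX^N_j(t))}\big]
\]
has a density, which converges to $w_t^{\otimes j}$ in $L^1((\R^2)^j)$.
\end{thm}

\subsection{Plan of the proof}
Section~\ref{s:one} contains the inequalities and the entropy identity, and Section~\ref{s:many}
treats the limit $N\to\infty$ of $\tI$ and $\tH$. Sections~\ref{s:tight}, \ref{s:cons}
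and~\ref{s:wp} give tightness, consistency and uniqueness. The two main theorems are deduced in
Section~\ref{s:end}. Constants $C$ may depend on $\sigma$, $k$, $A$ and the bounds in \eqref{hyp}.
Subscripts show any other dependence.

\section{Entropy and Fisher information}\label{s:one}

Let $D(\mu\|\gamma)=\int\log(d\mu/d\gamma)\,d\mu\in[0,\infty]$ be the relative entropy of two
probability measures on a Polish space. We use the Donsker-Varadhan formula, Pinsker's inequality,
and superadditivity for a symmetric law $G$ of $N$ variables (see \cite{DE,Cs}):
\begin{gather}
D(\mu\|\gamma)=\sup\{\mu(\phi):\ \phi\in C_b,\ \gamma(e^\phi)=1\},\label{dv}\\
\|\mu-\gamma\|_{TV}^2\le2D(\mu\|\gamma),\qquad
\lfloor N/j\rfloor\,D(G_j\|\gamma^{\otimes j})\le D(G\|\gamma^{\otimes N}).\label{pinsker}
\end{gather}
On $\R^d$, let $V(x)=\langle x\rangle^{k/2}+c_d$, with $c_d$ such that $\int e^{-V}=1$. Then
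$H(f)=D(f\|e^{-V})-f(V)$. Similarly, let $G\in\PP(E^N)$ be symmetric with $\tM(G)<\infty$ and
circulation marginal $r_0^{\otimes N}$. Taking $d=2$ and $\gamma=r_0\otimes e^{-V}$, we have
\begin{equation}\label{rel}
\tH(G)=\frac1ND(G\|\gamma^{\otimes N})-G_1(V)\ge-C-\tM(G).
\end{equation}
The integral of $V$ converges along any weakly convergent sequence with bounded moments of order
$k$. Along such sequences, $H$ and (for fixed $N$) $\tH$ are therefore bounded below and lower
semicontinuous.

If $I(f)<\infty$ and $\psi$ is a bounded Lipschitz vector field, an integration by parts gives
\begin{equation}\label{ibp}
\int(2\dv\psi-|\psi|^2)f=\int(-2\psi\cdot\nabla f-|\psi|^2f)\le I(f).
\end{equation}
This inequality characterizes the Fisher information, also in its conditional form.

\begin{lem}\label{le:dual}
We have
\[
I(X|Y)=\sup_\psi\ \E\big[2\dv_x\psi(X,Y)-|\psi(X,Y)|^2\big],
\]
where $\psi$ runs over finite sums of fields $a(y)\varphi(x)$ with $a\in C_b$ and
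$\varphi\in C^\infty_c(\R^d,\R^d)$. Consequently:

(i) $I(X|Y)$ is a convex and weakly lower semicontinuous function of the law of $(X,Y)$;

(ii) $I(X|\Phi(Y))\le I(X|Y)$ for every continuous map $\Phi$ between Polish spaces.
\end{lem}

\begin{proof}
Call the supremum $S$. By \eqref{ibp}, $S\le I(X|Y)$. Suppose $S<\infty$. Replacing $\psi$ by its
multiples gives $|\E\dv_x\psi(X,Y)|^2\le S\,\E|\psi(X,Y)|^2$. By the Riesz representation theorem,
there is a Borel field $\xi$ such that $\E|\xi(X,Y)|^2\le S$ and
$\E\dv_x\psi(X,Y)=-\E(\xi\cdot\psi)(X,Y)$ for all $\psi$. Take $\psi=a\varphi$, with $a$ arbitrary
and $\varphi$ in a countable $C^1$-dense set. We get $\nabla f^y=\xi(\cdot,y)f^y$ in the sense of
distributions, for almost every $y$. A finite measure whose gradient is a finite measure has a
density. Hence $f^y\in W^{1,1}$ and $I(f^y)=\int|\xi(\cdot,y)|^2f^y$, so that $I(X|Y)\le S$.

Point (i) holds because $S$ is a supremum of continuous linear functionals. Point (ii) holds
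because $a\circ\Phi\in C_b$.
\end{proof}

We now specialize to the plane. Define the log-Lipschitz modulus
\[
\theta(r)=r\big(2+\log_+(1/r)\big),\qquad\theta(0)=0 .
\]
The function $\theta(r)/r$ is nonincreasing, $\theta(r)/\sqrt r$ is nondecreasing, and
$\int_0^1dr/\theta(r)=\infty$.

\begin{lem}\label{le:plane}
Let $f\in\PP(\R^2)$ with $I=I(f)<\infty$. For all $x,y\in\R^2$ and $q\in[1,2)$,
\begin{gather}
\int\frac{f(z)\,dz}{|x-z|}\le\sqrt I,\qquad
\int\frac{f(z)\,dz}{\theta(|x-z|)^2}\le I+\frac12,\label{hardy}\\
|K*f(x)-K*f(y)|\le(2I+1)\,\theta(|x-y|),\label{loglip}\\
\|\nabla f\|_q\le C_q\,I^{3/2-1/q}.\label{gn}
\end{gather}
\end{lem}

\begin{proof}
For \eqref{hardy}, take $x=0$. Let $\delta\in(0,1)$ and $s=\max(|z|,\delta)$. The field $\psi=z/s$
satisfies $|\psi|\le1$ and $\dv\psi\ge|z|^{-1}\mathbf 1_{\{|z|>\delta\}}$. Since
$\int f\dv\psi\le\|\nabla f\|_1\le\sqrt I$, the first bound follows as $\delta\to0$.

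Next take $\psi=z/(s\,\theta(s))$. We have $\dv\psi\ge|\psi|^2$ for $|z|<\delta$, and
$\dv\psi=|\psi|^2$ for $\delta<|z|<1$. For $|z|>1$ we have $\dv\psi=0$ and $|\psi|^2\le1/4$.
Thus $2\dv\psi-|\psi|^2\ge|\psi|^2-1/2$ a.e. Apply \eqref{ibp} and let $\delta\to0$ to get the
second bound.

For \eqref{loglip}, put $r=|x-y|$ and $d(z)=\min(|x-z|,|y-z|)$. The bounded Lipschitz function
\[
L(z)=\log\frac{\max(|x-z|,\delta)}{\max(|y-z|,\delta)}
\]
satisfies, by the two monotonicity properties of $\theta$,
\[
|L|\le\log(1+r/d)\le\min\big(r/d,\sqrt{r/d}\,\big)\le\theta(r)/\theta(d).
\]
So $\int L^2f\le(2I+1)\theta(r)^2$ by \eqref{hardy}, and the Cauchy-Schwarz inequality gives
\[
\Big|\int f\,\nabla^\perp L\Big|=\Big|\int L\,\nabla^\perp f\Big|
\le\sqrt I\,\Big(\int L^2f\Big)^{1/2}\le(2I+1)\,\theta(r).
\]
As $\delta\to0$, the left side tends to $|K*f(x)-K*f(y)|$ by \eqref{hardy} and dominated convergence.

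For \eqref{gn}, let $p=q/(2-q)$. H\"older's inequality gives $\|\nabla f\|_q^2\le I\,\|f\|_p$. The
Gagliardo-Nirenberg inequality $\|h\|_{2p}\le C_p\|h\|_2^{1/p}\|\nabla h\|_2^{1-1/p}$, applied to
$h=\sqrt f$, gives $\|f\|_p\le C_pI^{1-1/p}$.
\end{proof}

\begin{cor}\label{co:vel}
Let $g\in\PP(E)$ with $\tI(g)<\infty$, and $w=w[g]$. For all $x,y\in\R^2$ and $q\in[1,2)$,
\begin{gather*}
(|K|*|w|)(x)\le A\,\tI(g)^{1/2},\qquad\|\nabla w\|_q\le C_q\,\tI(g)^{3/2-1/q},\\
|K*w(x)-K*w(y)|\le A\,(2\tI(g)+1)\,\theta(|x-y|).
\end{gather*}
\end{cor}

\begin{proof}
Write $g=r(dm)f^m(dx)$, so that $w=\int mf^m\,r(dm)$. Apply Lemma~\ref{le:plane} to $f^m$ and
integrate in $m$. All powers of $I(f^m)$ are at most $1$, so Jensen's inequality concludes.
\end{proof}

The last lemma of this section is the classical entropy balance, in a form which needs no
smoothness of the drift.

\begin{lem}\label{le:balance}
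Let $v:[0,T]\times\R^d\to\R^d$ be Borel, with $\dv v_t=0$ and $|v_t(x)|\le\lambda_t$ for some
$\lambda\in L^2(0,T)$. Let $Y$ be an adapted solution of $dY_t=v_t(Y_t)\,dt+\sigma\,d\BB(t)$, where
$\BB$ is a Brownian motion in $\R^d$, and let $f_t$ be the law of $Y_t$. If
$\E\langle Y_0\rangle^k<\infty$ and $H(f_0)<\infty$, then
\[
H(f_t)+\nu\int_0^tI(f_s)\,ds=H(f_0)\qquad\text{for all }t\le T .
\]
\end{lem}

\begin{proof}
In this proof constants may depend on all the data. Let $\rho=c\langle x\rangle^{-d-2}$ have
integral $1$ and, for $\e\le1$, set
\[
\rho_\e=\e^{-d}\rho(\cdot/\e),\qquad f^\e_t=\rho_\e*f_t,\qquad j^\e_t=\rho_\e*(v_tf_t).
\]
The moments of order $k$ of $f_t$ and $f^\e_t$ are bounded uniformly in $t$ and $\e$. It\^o's
formula for $\rho_\e(x-Y_t)$ shows that $t\mapsto f^\e_t(x)$ is absolutely continuous, with
$\partial_tf^\e=\dv(\nu\nabla f^\e-j^\e)$. Since $|\nabla\rho|+|\Delta\rho|\le C\rho$,
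\[
|j^\e_t|\le\lambda_tf^\e_t,\qquad
|\nabla f^\e_t|+|\Delta f^\e_t|+|\dv j^\e_t|\le C_\e(1+\lambda_t)f^\e_t .
\]
A fixed ball carries half the mass of every $f_t$. Hence
$C_\e^{-1}\langle x\rangle^{-d-2}\le f^\e_t\le C_\e$, and $|\log f^\e_t|\le C_\e\langle x\rangle^k$.
These bounds justify the chain rule, Fubini's theorem and the integration by parts which give
\begin{equation}\label{moll}
H(f^\e_t)+\nu\int_0^tI(f^\e_s)\,ds=H(f^\e_0)+\int_0^tR^\e_s\,ds,\qquad
R^\e_s=\int\frac{j^\e_s}{f^\e_s}\cdot\nabla f^\e_s .
\end{equation}

By convexity, $H(f^\e_s)\le H(f_s)$ and $I(f^\e_s)\le I(f_s)$. By lower semicontinuity, it follows
that $H(f^\e_s)\to H(f_s)$ and $I(f^\e_s)\to I(f_s)$ as $\e\to0$. Moreover
\[
|R^\e_s|\le\lambda_s\,I(f^\e_s)^{1/2}\le\frac\nu2I(f^\e_s)+\frac{\lambda_s^2}{2\nu}.
\]
Since $H(f^\e_T)$ is bounded below, \eqref{moll} and Fatou's lemma give $\int_0^TI(f_s)\,ds<\infty$.

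Fix $s$ with $I(f_s)+\lambda_s<\infty$. Then $f^\e_s$, $j^\e_s$ and $\nabla f^\e_s$ converge in
$L^1$ to $f_s$, $v_sf_s$ and $\nabla f_s$. As $\nabla f_s=0$ a.e.\ on $\{f_s=0\}$, the bounded
ratio $j^\e_s/f^\e_s$ tends to $v_s$ in measure for $|\nabla f_s|\,dx$. Hence
$R^\e_s\to\int v_s\cdot\nabla f_s$. This limit is $0$, because $v_s$ is bounded and divergence free
and $f_s\in W^{1,1}$. We conclude by dominated convergence in \eqref{moll}.
\end{proof}

\section{Many-particle entropy and Fisher information}\label{s:many}

\begin{lem}\label{le:one}
Let $N\ge2$ and let $(\MM_i,\XX_i)_{i\le N}$ have a symmetric law $G\in\PP(E^N)$. Then
\begin{gather}
I\big(\XX_1\,\big|\,\MM_1,\dots,\MM_N,\XX_2,\dots,\XX_N\big)\le\tI(G),\label{cond}\\
\E|\XX_1-\XX_2|^{-1}\le\tI(G)^{1/2},\qquad\E|\XX_1-\XX_2|^{-3/2}\le C\,(1+\tI(G)).\label{close}
\end{gather}
\end{lem}

\begin{proof}
We may assume $\tI(G)<\infty$. Let $F$ be the density of the positions given the circulations. The
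conditional density of $\XX_1$ is a normalized slice of $F$. By Fubini's theorem, the left side of
\eqref{cond} is thus $\E\int|\nabla_{x_1}F|^2/F$, which equals $\tI(G)$ by symmetry.

For \eqref{close}, apply \eqref{hardy} to this conditional density at the point $x=\XX_2$. Then
take expectations, using Jensen's inequality and $r^{-3/2}\le1+C\theta(r)^{-2}$.
\end{proof}

The next proposition replaces the level-3 theory.

\begin{prop}\label{pr:fisher}
Let $\ZZ^N_i=(\MM^N_i,\XX^N_i)$, $i\le N$, have a symmetric law $G^N\in\PP(E^N)$. Suppose that,
along a sequence $N\to\infty$, the measure $\mu^N=N^{-1}\sum_i\delta_{\ZZ^N_i}$ converges in law
to a random $\mu\in\PP(E)$. Then, along this sequence,
\[
\E\,\tI(\mu)\le\liminf_N\tI(G^N).
\]
\end{prop}

\begin{proof}
Given $\mu$, draw $\ZZ=(\MM,\XX)$ with law $\mu$. For $\varphi\in C_b(E)$ and
$\Phi\in C_b(\PP(E))$, symmetry gives
\[
\E[\varphi(\ZZ^N_1)\Phi(\mu^N)]=\E[\mu^N(\varphi)\Phi(\mu^N)]
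\longrightarrow\E[\mu(\varphi)\Phi(\mu)]=\E[\varphi(\ZZ)\Phi(\mu)].
\]
So $(\ZZ^N_1,\mu^N)\to(\ZZ,\mu)$ in law. The same holds with $\mu^N$ replaced by
$\hat\mu^N=(N-1)^{-1}\sum_{i\ge2}\delta_{\ZZ^N_i}$, since $\|\hat\mu^N-\mu^N\|_{TV}\le2/N$. The pair
$(\MM^N_1,\hat\mu^N)$ is a continuous function of the conditioning variables in \eqref{cond}.
Points (i) and (ii) of Lemma~\ref{le:dual} now give
\[
\E\,\tI(\mu)=I(\XX\,|\,\MM,\mu)\le\liminf_NI(\XX^N_1\,|\,\MM^N_1,\hat\mu^N)\le\liminf_N\tI(G^N).
\qedhere
\]
\end{proof}

\begin{prop}\label{pr:entropy}
Let $G^N\in\PP(E^N)$ be symmetric, with circulation marginal $r_0^{\otimes N}$. Assume that
$\sup_N\tM(G^N)<\infty$ and $G^N_1\to g$. Then $\tM(g)<\infty$ and $\tH(g)\le\liminf_N\tH(G^N)$.
If $\tH(G^N)\to\tH(g)<\infty$, then $\|G^N_j-g^{\otimes j}\|_{TV}\to0$ for every $j\ge1$.
\end{prop}

\begin{proof}
The moment bound passes to the limit, and $G^N_1(V)\to g(V)$. By \eqref{rel}, we may therefore
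replace $\tH(G^N)$ and $\tH(g)$ by $h_N=N^{-1}D(G^N\|\gamma^{\otimes N})$ and $h=D(g\|\gamma)$.
If $\phi\in C_b(E)$ and $\gamma_\phi=e^\phi\gamma$ is a probability measure, then
\[
0\le N^{-1}D(G^N\|\gamma_\phi^{\otimes N})=h_N-G^N_1(\phi).
\]
So $\liminf h_N\ge g(\phi)$, and \eqref{dv} gives $\liminf h_N\ge h$.

Suppose that $h_N\to h<\infty$, and let $\eta>0$. By \eqref{dv}, we can choose $\phi$ such that
$D(g\|\gamma_\phi)=h-g(\phi)\le\eta$. Then $D(g^{\otimes j}\|\gamma_\phi^{\otimes j})\le j\eta$.
The last display and superadditivity give $\limsup_ND(G^N_j\|\gamma_\phi^{\otimes j})\le j\eta$.
Using Pinsker's inequality twice, $\limsup_N\|G^N_j-g^{\otimes j}\|_{TV}\le2\sqrt{2j\eta}$.
\end{proof}

\section{Main estimates and tightness}\label{s:tight}

We assume \eqref{hyp} in this section and the next. The truncated kernel
$K_\e(x)=x^\perp/\max(|x|,\e)^2$ is bounded, Lipschitz and divergence free. It vanishes at $0$,
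equals $K$ for $|x|\ge\e$, and satisfies
\begin{equation}\label{cut}
|K_\e(x)|\le|x|^{-1},\qquad|K(x)-K_\e(x)|\le\sqrt\e\,|x|^{-3/2}.
\end{equation}
The following estimate is the starting point of \cite{FHM}.

\begin{prop}\label{pr:est}
For all $N\ge2$ and $0\le t\le T$,
\begin{gather}
\tH(G^N_t)+\nu\int_0^t\tI(G^N_s)\,ds\le\tH(G^N_0),\label{entN}\\
\tM(G^N_t)+\int_0^T\tI(G^N_s)\,ds+\int_0^T\E|\XX^N_1(s)-\XX^N_2(s)|^{-3/2}\,ds\le C_T.\label{bounds}
\end{gather}
\end{prop}

\begin{proof}
Solve \eqref{ps} with $K_\e$ in place of $K$, with the same initial data and noises. Call
$G^{N,\e}_t$ the resulting symmetric laws. Given the circulations, the drift is a bounded
divergence free field on $\R^{2N}$. Applying Lemma~\ref{le:balance} and averaging over the
circulations, we get \eqref{entN} for $G^{N,\e}$, with equality.

Let $J=\int_0^T\tI(G^{N,\e}_s)\,ds$. By \eqref{rel}, $\nu J\le C+\tM(G^{N,\e}_T)$, which is finite
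since the drift is bounded. The function $\langle x\rangle^k$ is $1$-Lipschitz. So the equation of
the first vortex, \eqref{cut} and \eqref{close} give, for $t\le T$,
\[
\tM(G^{N,\e}_t)\le\tM(G^N_0)+\sigma\sqrt{2T}+A\int_0^T\tI(G^{N,\e}_s)^{1/2}\,ds\le C_T+A\sqrt{TJ}.
\]
Hence $\nu J\le C_T+A\sqrt{TJ}$. This bounds $J$, and then $\tM(G^{N,\e}_t)$, by a constant $C_T$.

By Theorem~\ref{th:osada}, almost surely the truncated and the true systems coincide on $[0,T]$ for
all small $\e$. So $G^{N,\e}_t\to G^N_t$ as $\e\to0$. Lower semicontinuity and Fatou's lemma give
\eqref{entN} and the first two bounds in \eqref{bounds}. The third follows from \eqref{close}.
\end{proof}

Let $\Omega=[-A,A]\times\cC\times\cC$. We record the noises together with the paths, by setting
\[
\QQ^N=\frac1N\sum_{i=1}^N\delta_{(\MM^N_i,\XX^N_i,\BB_i)}\in\PP(\Omega).
\]

\begin{lem}\label{le:tight}
The laws of the random measures $\QQ^N$ are tight.
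\end{lem}

\begin{proof}
By exchangeability and \cite[Proposition~2.2]{S2}, it is enough that $(\MM^N_1,\XX^N_1,\BB_1)$ be
tight, and only $\XX^N_1$ is in question. Write $\XX^N_1=\XX^N_1(0)+\sigma\BB_1+U^N$. The first two
terms are tight. By Jensen's inequality and \eqref{bounds},
\[
\E\int_0^T|\dot U^N(s)|^{3/2}\,ds\le A^{3/2}\int_0^T\E|\XX^N_1(s)-\XX^N_2(s)|^{-3/2}\,ds\le C_T .
\]
Since $U^N(0)=0$ and $W^{1,3/2}(0,T)$ embeds compactly in $C([0,T])$, $U^N$ is tight too.
\end{proof}

\section{Consistency}\label{s:cons}

Denote by $(m,x,b)$ the coordinates on $\Omega$, with their natural filtration. For
$Q\in\PP(\Omega)$, let $Q_t$ be the law of $(m,x_t)$. Let $\cS$ be the set of those $Q$ under which
$(m,x,b)$ is a solution of \eqref{sde} starting from $g_0$, in the sense of Definition~\ref{de:sde}.

\begin{prop}\label{pr:cons}
If a subsequence of $\QQ^N$ converges in law to $\QQ$, then $\QQ\in\cS$ a.s.
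\end{prop}

\begin{proof}
{\it Step 1. The marginals.} For each $t$, $\QQ^N_t\to\QQ_t$ in law. So $\QQ_0=g_0$ a.s.\ by
\eqref{hyp}. Proposition~\ref{pr:fisher}, Fatou's lemma and \eqref{bounds} give
$\E\int_0^T\tI(\QQ_t)\,dt\le C_T$. Thus $\QQ$ a.s.\ satisfies \eqref{fi}.

\step{Step 2. The noise.} Let $s<t$ and $\xi\in\R^2$. Let $\Phi\in C_b(\Omega)$, with $|\Phi|\le1$,
depend only on $m$ and on the paths up to time $s$. Put
\[
\Theta=\Phi\cdot\big(e^{\mathrm i\xi\cdot(b_t-b_s)}-e^{-|\xi|^2(t-s)/2}\big).
\]
Given the whole system up to time $s$, the $N$ variables $\Theta(\MM^N_i,\XX^N_i,\BB_i)$ are
independent and centered. Hence $\E|\QQ^N(\Theta)|^2\le1/N$, and $\QQ(\Theta)=0$ a.s. We use this
for rational $s,t,\xi$ and a countable determining family of functions $\Phi$. The closed condition
$b_0=0$ also passes to the limit. By continuity of the paths we find that, a.s., $b$ is a Brownian
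motion under $\QQ$ for the filtration of $(m,x,b)$.

\step{Step 3. The equation.} Fix $t$ and define
\[
\cF_\e(Q)=\int_\Omega\min\Big(1,\Big|x_t-x_0-\sigma b_t-\int_0^tK_\e*w[Q_s](x_s)\,ds\Big|\Big)\,dQ .
\]
As $K_\e$ is bounded and Lipschitz, the integrand is jointly continuous in $Q$ and $(m,x,b)$.
So $\cF_\e$ is bounded and continuous on $\PP(\Omega)$. By \eqref{ps}, \eqref{cut}, \eqref{bounds}
and $K_\e(0)=0$,
\[
\E\,\cF_\e(\QQ^N)\le A\int_0^t\E\big|(K-K_\e)(\XX^N_1(s)-\XX^N_2(s))\big|\,ds\le C_t\sqrt\e .
\]
Therefore $\E\,\cF_\e(\QQ)\le C_t\sqrt\e$. By Corollary~\ref{co:vel} and Step~1, almost surely
$|K|*|w[\QQ_s]|$ is bounded on $\R^2$ by the integrable function $s\mapsto A\tI(\QQ_s)^{1/2}$.
Dominated convergence gives $\cF_\e(\QQ)\to\cF_0(\QQ)$ a.s., where $\cF_0$ is defined with $K$
itself. So $\cF_0(\QQ)=0$ a.s. Taking all rational $t$, we conclude that a.s.\ \eqref{sde} holds
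under $\QQ$.
\end{proof}

\section{Well-posedness for the limit equation and its stochastic paths}\label{s:wp}

We use two cases of the Hardy-Littlewood-Sobolev inequality \cite[Theorem~4.3]{LL}:
\begin{equation}\label{hls}
\big\||x|^{-1}*h\big\|_{L^4(\R^2)}\le C\|h\|_{L^{4/3}(\R^2)},\qquad
\big\||t|^{-3/4}*h\big\|_{L^4(\R)}\le C\|h\|_{L^2(\R)} .
\end{equation}

\begin{lem}\label{le:uniq}
Two weak solutions $w,w'$ of \eqref{ns} which satisfy \eqref{grad} and have the same initial value
are equal.
\end{lem}

\begin{proof}
By weak continuity and the uniform boundedness principle, $\|w_t\|_{TV}$ is locally bounded.
Interpolation and Sobolev's inequality give, for a.e.\ $t$,
\[
\|w_t\|_{4/3}^4\le\|w_t\|_1^2\,\|w_t\|_2^2\le C\|w_t\|_1^2\,\|\nabla w_t\|_1^2 .
\]
So by \eqref{grad} with $q=1$, the functions
\[
a(t)=\|w_t\|_{4/3}+\|w'_t\|_{4/3},\qquad\delta(t)=\|w_t-w'_t\|_{4/3}
\]
belong to $L^4(0,T)$ for all $T$. Let $F=w\,K*w-w'\,K*w'$. H\"older's inequality and the first part
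of \eqref{hls} give $\|F_s\|_1\le Ca(s)\delta(s)$.

With $\varphi(x)=e^{-\mathrm i\xi\cdot x}$, \eqref{weak} is a linear differential equation for the
Fourier transform of $w-w'$ at $\xi$. Solving it gives Duhamel's formula
\[
w_t-w'_t=-\int_0^t\dv\,(p_{t-s}*F_s)\,ds,
\]
where $p_t$ is the kernel of $e^{\nu t\Delta}$. Since $\|\nabla p_t\|_{4/3}=Ct^{-3/4}$, we get
\[
\delta(t)\le C\int_0^t(t-s)^{-3/4}a(s)\delta(s)\,ds .
\]
Let $\tau\ge0$ be maximal such that $\delta=0$ a.e.\ on $[0,\tau)$, and suppose $\tau<\infty$. On
$J=(\tau,\tau+h)$, the second part of \eqref{hls} gives
\[
\|\delta\|_{L^4(J)}\le C\|a\delta\|_{L^2(J)}\le C\|a\|_{L^4(J)}\|\delta\|_{L^4(J)} .
\]
For small $h$ this forces $\delta=0$ a.e.\ on $J$, a contradiction. So $w_t=w'_t$ for a.e.\ $t$, and
for all $t$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:ns} and \ref{th:sde}]
{\it Step 1. The vorticity.} Let $g_0$ satisfy \eqref{cg}. Lemma~\ref{le:tight} and
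Proposition~\ref{pr:cons}, applied to $G^N_0=g_0^{\otimes N}$, show that $\cS$ is not empty.

Take any solution $(\MM,\XX,\BB)$ starting from $g_0$. Its vorticity $w_t=w[g_t]$ is weakly
continuous. By \eqref{fi} and Corollary~\ref{co:vel}, it satisfies \eqref{grad} and the
integrability condition required of weak solutions. It\^o's formula for $\MM\varphi(\XX(t))$ gives
\eqref{weak}. Every $w_0\neq0$ as in \eqref{cw} is of the form $w[g_0]$, and $w=0$ is a solution
when $w_0=0$. With Lemma~\ref{le:uniq}, this proves Theorem~\ref{th:ns}. It also shows that all
solutions of \eqref{sde} starting from $g_0$ have the same velocity field $u_t=K*w_t$.

\step{Step 2. The paths.} Fix one solution, and set $u_t=0$ on the null set of times where
$\tI(g_t)=\infty$. By Corollary~\ref{co:vel},
\[
|u_t(x)|\le\lambda_t,\qquad|u_t(x)-u_t(y)|\le\Lambda_t\,\theta(|x-y|),
\]
with $\lambda\in L^2(0,T)$ and $\Lambda\in L^1(0,T)$ for all $T$. For $(z,b)\in\R^2\times\cC$,
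consider the deterministic equation
\begin{equation}\label{ode}
x_t=z+\int_0^tu_s(x_s)\,ds+\sigma b_t .
\end{equation}
It has a global solution, by Carath\'eodory's existence theorem applied to $x-\sigma b$. Let $x,x'$
be solutions with data $(z,b)$ and $(z',b')$, and let $\eta>|z-z'|+\sigma\sup_{[0,T]}|b-b'|$. On
$[0,T]$, the function $h(t)=\eta+\int_0^t\Lambda_s\theta(|x_s-x'_s|)\,ds$ dominates $|x_t-x'_t|$.
So $h'\le\Lambda\,\theta(h)$, and
\[
\int_\eta^{h(T)}\frac{dr}{\theta(r)}\le\int_0^T\Lambda_s\,ds .
\]
Since $1/\theta$ is not integrable at $0$, $h(T)\to0$ as $\eta\to0$. Thus \eqref{ode} has a unique
solution $x=\Gamma(z,b)$, and the map $\Gamma$ is continuous and non-anticipating.

Every solution of \eqref{sde} starting from $g_0$ satisfies $\XX=\Gamma(\XX(0),\BB)$. This gives
uniqueness, pathwise and in law, so $\cS$ has exactly one element $Q^*$. Conversely, let
$(\MM,\XX(0))$ have law $g_0$ and let $\BB$ be an independent Brownian motion. Then
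$(\MM,\Gamma(\XX(0),\BB),\BB)$ has law $Q^*$, and is therefore a strong solution.

\step{Step 3. The entropy.} The field $u_t$ is divergence free and bounded by $\lambda_t$. Apply
Lemma~\ref{le:balance} to $\XX=\Gamma(\XX(0),\BB)$ conditionally on $\MM$, and average. This gives
\eqref{entlim}.
\end{proof}

\section{Conclusion}\label{s:end}

\begin{proof}[Proof of Theorem \ref{th:main}]
The laws of $\QQ^N$ are tight by Lemma~\ref{le:tight}. By Proposition~\ref{pr:cons}, every limit
point is concentrated on $\cS=\{Q^*\}$. So $\QQ^N\to Q^*$ in probability. Forgetting the noise
coordinate gives the chaos of the trajectories.

For $\varphi\in C_b(\R^2)$, the map $(t,Q)\mapsto w[Q_t](\varphi)=\int m\varphi(x_t)\,dQ$ is jointly
continuous, because $m\varphi(x_t)$ is bounded and continuous on $[0,\infty)\times\Omega$. Hence
$Q\mapsto(w[Q_t])_{t\ge0}$ is continuous from $\PP(\Omega)$ to $C([0,\infty),\Meas(\R^2))$. It sends
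$\QQ^N$ to $\WW^N$ and $Q^*$ to $w$, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ent}]
By Theorem~\ref{th:main}, $G^N_s$ is $g_s$-chaotic for every $s$. So
$\tI(g_s)\le\liminf_N\tI(G^N_s)$ by Proposition~\ref{pr:fisher}. Using \eqref{entN}, Fatou's lemma
and \eqref{entlim}, we get
\[
\limsup_N\tH(G^N_t)\le\tH(g_0)-\nu\int_0^t\tI(g_s)\,ds=\tH(g_t).
\]
By \eqref{bounds}, Proposition~\ref{pr:entropy} applies to $G^N_t$. Its first part gives
$\liminf_N\tH(G^N_t)\ge\tH(g_t)$, which proves (i).

Since $\tH(G^N_t)$ and $\tH(g_t)$ are finite, $w^N_{j,t}$ and $w_t$ have densities. The second part
of Proposition~\ref{pr:entropy} gives
\[
\|w^N_{j,t}-w_t^{\otimes j}\|_1\le A^j\,\|(G^N_t)_j-g_t^{\otimes j}\|_{TV}\longrightarrow0,
\]
which is (ii).
\end{proof}

\end{document}
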